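\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{The looping constant of an amenable graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Levine and Peres expressed three infinite volume limits on $\Z^d$ in terms of the looping constant: the ratio of spanning unicycles to rooted spanning trees, the sandpile density, and the mean length of the cycle in a uniform spanning unicycle. They predicted that their formulas hold on every transitive amenable graph. We prove the formulas on all such graphs and determine the exact order of the error. Among finite sets with boundary-to-volume ratio at most $\eps$, the largest error has order $\eps\log(1/\eps)$ if the volume growth is quadratic or cubic, $\eps\log\log(1/\eps)$ if it is quartic, and $\eps$ otherwise. When the sandpile density is measured at a single vertex, the prediction is true for all one-ended graphs and false for a $3$-regular graph with two ends.
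\end{abstract}

\maketitle

Fix an infinite, connected, vertex-transitive, amenable simple graph $\Gamma$ of finite degree $q\geq 3$, and a vertex $o$. (The condition $q \geq 3$ excludes only $\Z$, which has no cycles.) The \emph{looping constant} $\xi=\xi(\Gamma)$ is the mean number of neighbors of $o$ visited by the infinite loop-erased random walk from $o$; section~\ref{sec:looping} gives the precise definition.

Write $B(x,r)$ for the ball in the graph distance $d$. Either $\#B(o,r)\asymp r^D$ for an integer $D\geq1$, or the volume grows faster than every polynomial, in which case we put $D=\infty$ \cite[\S5]{Woess}. The graph has two ends if $D=1$ and one end otherwise.

Let $V$ be a finite nonempty set of $n$ vertices, joined to its complement by $b$ edges, and put $\eps(V)=b/n$. Amenability means that $\eps(V)$ can be arbitrarily small. Gluing all vertices outside $V$ into a sink $s$ and discarding loops gives a multigraph $\Gamma_V$. A \emph{spanning unicycle} of $\Gamma_V$ is a connected spanning subgraph with exactly one cycle. We study three statistics:
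\begin{align*}
\tau(V)&=\frac{\#\{\text{spanning unicycles of }\Gamma_V\}}{n\cdot\#\{\text{spanning trees of }\Gamma_V\}},\\
\zeta(V)&=\tfrac1n\,\EE[\text{number of particles in a uniform recurrent sandpile on }\Gamma_V],\\
\lambda(V)&=\EE[\text{cycle length of a uniform spanning unicycle of }\Gamma_V].
\end{align*}
Set
\begin{equation}\label{eq:limits}
\tau=\frac{\xi-1}{2},\qquad \zeta=\frac{q+\xi-1}{2},\qquad \lambda=\frac{q-2}{\xi-1}.
\end{equation}

Levine and Peres \cite[Theorem 1]{LP} proved that these are the limits of the three statistics when $\Gamma=\Z^d$ and $V$ runs through a \emph{standard exhaustion}: a sequence which grows from $\{o\}$ to the whole graph one vertex at a time, with $\eps(V)\to0$. Their theorem gives no rate. They close their paper with the prediction that it extends to all transitive amenable graphs. Our main result gives the extension, with an error term that is optimal on each graph. Let
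\[
\varphi(t)=\begin{cases}\log t & \text{if } D=2 \text{ or } 3,\\ \log\log t&\text{if } D=4,\\ 1&\text{if } D=1 \text{ or } 5\leq D\leq\infty.\end{cases}
\]

\begin{theorem}\label{thm:main}
There are constants $c,C,\eps_0>0$, depending only on $\Gamma$, such that for $0<\eps<\eps_0$,
\[
c\,\eps\,\varphi(1/\eps)\;\leq\;\sup_{V:\ \eps(V)\leq\eps}|\tau(V)-\tau|\;\leq\;C\,\eps\,\varphi(1/\eps).
\]
The same two bounds hold for $|\zeta(V)-\zeta|$ and for $|\lambda(V)-\lambda|$. Moreover $\tau(V)\leq\tau+\eps(V)/2$ for every $V$.
\end{theorem}

The sets $V$ need not be connected or nested. The natural guess, that the error is at most a constant times the boundary-to-volume ratio, is thus false exactly when $D\in\{2,3,4\}$. The extremal sets in these cases are perforated by sparse holes. For cubes in $\Z^d$ there is no logarithm (Proposition~\ref{prop:cube}).

On the square grid $\xi=\frac54$ \cite{PPR,KeW}, and the theorem takes the following form.

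\begin{corollary}
If $V\subset\Z^2$ and $\eps=\eps(V)$ is small, then
\[
\Bigl|\tau(V)-\frac18\Bigr|+\Bigl|\zeta(V)-\frac{17}8\Bigr|+|\lambda(V)-8|\leq C\eps\log\frac1\eps,
\]
and the order of the right side cannot be improved for any of the three terms.
\end{corollary}

The theorem in \cite{LP} measures the sandpile at one vertex. Let $\zeta_o(V)$ be the mean number of particles at $o$ in a uniform recurrent sandpile on $\Gamma_V$. For this statistic the prediction has exceptions.

\begin{theorem}\label{thm:origin}
If $\Gamma$ has one end, then $\zeta_o(V)\to\zeta$ along every exhaustion. There is a $3$-regular transitive graph with two ends which has a standard exhaustion along which $\zeta_o(V)$ does not converge.
\end{theorem}

The first assertion is close to known results. The limiting sandpile measure exists when the wired spanning forest has one-ended trees \cite{Jarai,JW}, and the computation of its mean in \cite{LP} carries over. J\'arai and Lyons \cite{JL} showed that on ladders the limiting measure depends on the exhaustion. On a transitive ladder, however, the extremal limits are translation invariant mirror images, so they have the same mean height, and a different example is needed.

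The substance of the paper is the two-sided estimate in Theorem~\ref{thm:main}, which to our knowledge is new for every $\Z^d$, $d \geq 2$. The closest earlier results are those of Kassel and Wilson \cite{KaW}, who gave an exact formula for finite planar graphs and computed the limits on planar lattices, and of Gamlin and J\'arai \cite{GJ}, who obtained a power law rate for local sandpile events in $\Z^d$, in terms of the distance to the boundary.

Section~\ref{sec:looping} reduces the problem to estimating how much weight the cycles of $\Gamma$ lose when the complement of $V$ is wired. Section~\ref{sec:currents} expresses this loss through Dirichlet energies. Section~\ref{sec:erased} bounds the weight of the cycles that cross a region by its conductance, which gives the upper bound. Section~\ref{sec:large} finds enough large cycles to match it. We borrow four main ingredients: 1.\ the transfer current theorem \cite{BP,BLPS}; 2.\ the relation between unicycles and the loops erased by a random walk \cite{KaW} (see also \cite{FKC}); 3.\ the second moment argument of Lyons, Peres and Schramm \cite{LPS} for hitting a loop-erased path; and 4.\ standard Green function estimates on graphs of polynomial growth. Throughout, $c$ and $C$ are positive constants depending only on $\Gamma$, which may change from line to line.

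\section{The looping constant of \texorpdfstring{$\Gamma$}{Gamma}}\label{sec:looping}

Let $T_V$ be a uniform spanning tree of $\Gamma_V$. As $V\uparrow\Gamma$, it converges in law to the wired uniform spanning forest $F$. We use the following facts \cite{BLPS,LMS}. The mean degree of $o$ in $F$ is $2$. If $D\geq2$, then almost surely every tree of $F$ has one end. If $D=1$, then $F$ is a single tree with two ends; in this case we select one end by a fair coin.

Let $\alpha$ be the path in $F$ from $o$ to the (selected) end of its tree, and let $\xi$ be the expected number of neighbors of $o$ on $\alpha$. For $D\geq2$, the path $\alpha$ is the limit in law of the loop-erasure of a random walk stopped on leaving $V$, so this agrees with the definition in \cite{LP}.

The graph $\Gamma_V$ has $(qn+b)/2$ edges. Merino's theorem \cite{Merino} and a double counting of unicycles give the identities \cite[\S3]{LP}
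\begin{equation}\label{eq:three}
\zeta(V)=\frac{q-\eps(V)}2+\tau(V),\qquad \lambda(V)=\frac{q-2+\eps(V)}{2\tau(V)}.
\end{equation}
So we concentrate on $\tau(V)$.

Cycles are unoriented and self-avoiding, and $|\gamma|$ denotes the length of $\gamma$. The \emph{weight} of a cycle $\gamma$ of $\Gamma_V$ is
\[
w_V(\gamma)=\frac{\#\{\text{spanning unicycles with cycle }\gamma\}}{\#\{\text{spanning trees}\}}=\PP(\gamma-e\subset T_V),
\]
where $e$ is any edge of $\gamma$. Then
\[
n\tau(V)=\sum_\gamma w_V(\gamma),\qquad \sum_{\gamma\ni e}w_V(\gamma)=\PP(e\notin T_V).
\]
For a cycle $\gamma$ of $\Gamma$, the weights $w_V(\gamma)>0$ increase with $V\supset\gamma$ to $w(\gamma)=\PP(\gamma-e\subset F)$ \cite{BLPS}. For every edge $e$ and vertex $x$ we have
\begin{equation}\label{eq:total}
\sum_{\gamma\ni e}w(\gamma)\leq\PP(e\notin F)\leq1,\qquad \sum_{\gamma\ni x}w(\gamma)\leq\frac{q-2}2 .
\end{equation}

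Given $\gamma-e\subset F$, the law of the rest of $F$ does not depend on the choice of $e\in\gamma$, since this is true in each $\Gamma_V$. Let $h_\gamma(x)$ be the conditional probability that the path from $\gamma$ to the selected end leaves $\gamma$ at $x$.

\begin{lemma}\label{lem:xi}
We have $\displaystyle\ \tau=\sum_{\gamma\ni o}w(\gamma)h_\gamma(o)=\sum_{\gamma\ni o}\frac{w(\gamma)}{|\gamma|}$. In particular $\tau>0$ and $\lambda\geq3$.
\end{lemma}

\begin{proof}
A neighbor $x$ of $o$ lies on $\alpha$, but is not its first step, exactly when there is a cycle $\gamma$ through the edge $e=ox$ such that $\gamma-e\subset F$ and the path to the end leaves $\gamma$ at $x$. Such a cycle is unique, so
\[
\xi-1=\sum_{x\sim o}\sum_{\gamma\ni ox}w(\gamma)h_\gamma(x).
\]
Amenable transitive graphs satisfy the mass transport principle: $\sum_x m(o,x)=\sum_x m(x,o)$ for every automorphism-invariant $m\geq0$ \cite[Chapter 8]{LyP}. We may therefore replace $h_\gamma(x)$ by $h_\gamma(o)$, which gives the first equality. For the second, take $m(x,y)=\sum_{\gamma\ni x,y}w(\gamma)h_\gamma(y)/|\gamma|$. Finally, $\Gamma$ contains a cycle since it is amenable, and $\tau\leq(q-2)/6$ by \eqref{eq:total}.
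\end{proof}

Define the \emph{loss} of $V$ by
\[
L(V)=\sum_{\gamma\subset V}\bigl(w(\gamma)-w_V(\gamma)\bigr)\geq0.
\]

\begin{lemma}\label{lem:loss}
For every $V$ we have $|n(\tau(V)-\tau)+L(V)|\leq b/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:xi}, $n\tau=\sum_\gamma w(\gamma)\#(\gamma\cap V)/|\gamma|$. Hence
\[
n(\tau(V)-\tau)+L(V)=\sum_{\gamma\ni s}w_V(\gamma)-\sum_{\gamma\not\subset V}w(\gamma)\frac{\#(\gamma\cap V)}{|\gamma|}.
\]
Each cycle contributing to either sum uses at least two of the $b$ boundary edges. The cycles through one edge have total weight at most $1$, so both sums lie in $[0,b/2]$.
\end{proof}

\section{Transfer currents}\label{sec:currents}

Let $\cE(f)=\sum_e(\nabla f(e))^2$ be the Dirichlet energy, $\cE(f,f')$ the associated inner product, and $\Delta f(x)=\sum_{y\sim x}(f(x)-f(y))$. Let $\cH$ be the completion of the finitely supported functions in the energy norm. Its elements are functions modulo constants, and each is determined by its Laplacian. The \emph{dipole} $v_{xx'}\in\cH$ is defined by $\cE(v_{xx'},f)=f(x)-f(x')$ for $f\in\cH$. It satisfies $\Delta v_{xx'}=\delta_x-\delta_{x'}$, and its energy is the wired effective resistance between $x$ and $x'$.

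For a finite set $A$, let $P_A$ be the orthogonal projection onto the span of the dipoles $v_{xx'}$ with $x,x'\in A$. Put
\[
E_A(f)=\cE(P_Af)=\min\{\cE(f') : f'\in\cH,\ f'-f\text{ is constant on }A\}.
\]
Let $Q_V$ be the orthogonal projection onto the functions supported in $V$.

\begin{lemma}\label{lem:proj}
Let $\gamma\subset V$, and let $S$ be the set of vertices outside $V$ adjacent to $V$. For any distinct $y,y'\notin V$,
\[
\frac{E_\gamma(v_{yy'})}{\cE(v_{yy'})}\;\leq\;1-\frac{w_V(\gamma)}{w(\gamma)}\;\leq\;\tr\bigl(P_\gamma(I-Q_V)\bigr)=\tr(P_\gamma P_S).
\]
\end{lemma}

\begin{proof}
The transfer current theorem \cite{BP,BLPS} states that for distinct edges $e_1,\dots,e_k$ within $V$, the probability that $T_V$ contains them all is $\det[\cE(Q_Vv_{e_i},v_{e_j})]$. For $F$ the same holds with $I$ in place of $Q_V$. The dipoles of the edges of $\gamma-e$ form a basis of the range of $P_\gamma$. Hence $w_V(\gamma)/w(\gamma)=\det(I-M)$, where $M=P_\gamma(I-Q_V)P_\gamma$. Since $0\leq M\leq I$,
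\[
\|M\|\leq1-\det(I-M)\leq\tr M.
\]
The dipole $v_{yy'}$ is in the range of $I-Q_V$, so $\|M\|=\|P_\gamma(I-Q_V)\|^2\geq E_\gamma(v_{yy'})/\cE(v_{yy'})$.

For the last equality, let $f$ be in the range of $P_\gamma$. The Laplacian of $f-Q_Vf$ is supported on $S$ and sums to zero, so $f-Q_Vf$ is in the range of $P_S$. Also $Q_Vf$ vanishes on $S$, so it is orthogonal to that range. Thus $(I-Q_V)P_\gamma=P_SP_\gamma$.
\end{proof}

We next fix notation from potential theory. Let $G_U$ be the inverse of $\Delta$ restricted to $U$, so that $qG_U(x,y)$ is the mean number of visits to $y$ by the simple random walk $X$ from $x$ before it leaves $U$. For finite $A\subset U$, the equilibrium measure $\mu_A^U$ is the measure on $A$ satisfying
\[
\PP_y(X\text{ hits }A\text{ before leaving }U)=\sum_xG_U(y,x)\mu^U_A(x).
\]
Its mass is $\capa_U(A)$, the least energy of a function which is supported in $U$ and equals $1$ on $A$. When $D\geq3$ the walk is transient, and we omit $U$ if $U=\Gamma$. In that case $g_y=G(y,\cdot)\in\cH$, and each $f\in\cH$ has the representative $f(y)=\cE(f,g_y)$.

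If $D\geq5$, then return probabilities are $O(t^{-5/2})$ \cite[Corollary 14.5]{Woess}, so
\begin{equation}\label{eq:bubble}
\sum_xG(o,x)^2<\infty.
\end{equation}
If $D<\infty$, then $\Gamma$ is quasi-isometric to a Cayley graph of a nilpotent group \cite{Trofimov}, and it satisfies the Poincar\'e inequality and two-sided Gaussian heat kernel bounds \cite{HSC,Delmotte}. We use the following standard consequences (see \cite{Barlow}), for $r\geq1$.
\begin{enumerate}
\item[(G1)] For every $f$ there is an $f'$ supported in $B(x,2r)$ such that $f'-f$ is constant on $B(x,r)$, and $\cE(f')$ is at most $C$ times the energy of $f$ on the edges within $B(x,9r)$. (Subtract the mean of $f$ on $B(x,3r)$, multiply by a Lipschitz cutoff, and apply the Poincar\'e inequality.)
\item[(G2)] If $D\geq3$, then $G(x,y)\asymp(1+d(x,y))^{2-D}$. If $D=2$, then $\cE(v_{xy})\leq C\log(2+d(x,y))$ and $G_{B(z,r)}(x,y)\leq C\log\bigl(2+\frac r{1+d(x,y)}\bigr)$.
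\item[(G3)] If $D\geq2$ and $x,y\in B(z,r)$, then $G_{B(z,2r)}(x,y)\geq cr^{2-D}$. If $D\geq3$, then also $G_{B(z,2r)}(x,y)\geq cG(x,y)$, and hence $\capa_{B(z,2r)}(A)\leq C\capa(A)$ for $A\subset B(z,r)$.
\item[(G4)] With probability at least $\frac12$, the walk stays within distance $r$ of its starting point for $cr^2$ steps.
\end{enumerate}

For $D=4$ we need the capacity of the range of the walk, which we also denote by $X$. The estimate is classical on $\Z^4$ \cite{Lawler}. We adapt the usual argument with good and bad times.

\begin{lemma}\label{lem:cap4}
Let $D=4$, and let $B$ be a ball of radius $\rho\geq2$. For $p=1,2$ and every starting point,
\[
\EE\bigl[\capa(X\cap B)^p\bigr]\leq C\Bigl(\frac{\rho^2}{\log\rho}\Bigr)^p\,\PP(X\text{ hits }B).
\]
\end{lemma}

\begin{proof}
Call a time $j$ \emph{good} if the sum of $G(X_j,X_i)$, over those $i\geq j$ with $d(X_i,X_j)\leq\rho$, is at least $c_0\log\rho$. Let $4\leq 2^l\leq\rho/2$. After first leaving $B(X_j,2^l)$, the walk has conditional probability at least $\frac12$ to stay within distance $2^{l-2}$ of its exit point for $c4^l$ steps, by (G4). If it does, these steps contribute at least $c$ to the sum, by (G2). The steps used for different $l$ are disjoint. So for small $c_0$, the conditional probability that $j$ is bad, given $X_0,\dots,X_j$, is at most $C\rho^{-c}$.

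Let $\mu$ be the equilibrium measure of $X\cap B$, and let $N$ be the time spent in the concentric ball of radius $2\rho$. Sum the inequality $\sum_y\mu(y)G(y,X_i)\leq1$ over these $N$ times. This shows that the points visited at good times have $\mu$-mass at most $N/(c_0\log\rho)$. Every other point has mass at most $q$. Now $\EE N\leq C\rho^2$, and the expected number of bad times spent in $B$ is at most $C\rho^{2-c}$. Hence $\EE\capa(X\cap B)\leq M:=C\rho^2/\log\rho$ from every starting point. The strong Markov property gives the case $p=1$.

For $p=2$, put $a_i=\capa(X[0,i]\cap B)$ and $a_{-1}=0$. Subadditivity of capacity gives $\EE[a_\infty-a_{i-1}\mid X_0,\dots,X_i]\leq M$. Since $a_\infty^2\leq2\sum_i(a_i-a_{i-1})(a_\infty-a_{i-1})$, we obtain $\EE a_\infty^2\leq2M\,\EE a_\infty$.
\end{proof}

\section{Erased cycles}\label{sec:erased}

Run the walk until it leaves $V$, erasing loops as they are formed. The next lemma is a wired version of the looping rate formula of \cite{KaW}. Write $G_V[A]$ for the submatrix of $G_V$ indexed by $A$.

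\begin{lemma}\label{lem:erased}
Let $\gamma\subset V$. Then $w_V(\gamma)=\det G_V[\gamma]\,\capa_V(\gamma)$. For each orientation of $\gamma$, the expected number of times that the walk from $z$ erases $\gamma$ with that orientation is
\[
\det G_V[\gamma]\;\PP_z(X\text{ hits }\gamma\text{ before leaving }V).
\]
\end{lemma}

\begin{proof}
By the matrix-tree theorem and Jacobi's identity, gluing $\gamma$ to $s$ multiplies the number of spanning trees by $\det G_V[\gamma]$. By Kirchhoff's formula, the graph $\Gamma_V/\gamma$ has $\capa_V(\gamma)$ times as many spanning trees as the glued graph. This proves the first claim.

Decomposing the walk at last visits, the expected number of times that the current loop-erasure equals a given self-avoiding path $\eta$ from $z$ is $q\det G_V[\eta]$. The cycle $\gamma$ is erased when $\eta$ consists of a path $\beta$ from $z$ to its first vertex in $\gamma$, followed by all but the last edge of $\gamma$, and the walk then takes that last edge, which has probability $1/q$. Now
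\[
\det G_V[\eta]=\det G_V[\gamma]\,\det G_{V\setminus\gamma}[\beta\setminus\gamma].
\]
The last factor is the probability that the walk stopped on $\gamma\cup V^c$ has loop-erasure $\beta$. Summing over $\beta$ completes the proof.
\end{proof}

The following inequality is our main tool. It gives a rigorous upper bound matching the diffusive heuristic of Dhar and Dhar \cite{DD} for the frequency of large erased loops.

\begin{lemma}\label{lem:cross}
Let $f$ be finitely supported. The cycles which meet both $\{f\leq0\}$ and $\{f\geq1\}$ have total $w$-weight at most $4\cE(f)$.
\end{lemma}

\begin{proof}
Let $V$ contain the support of $f$. From the sink, start one walk along each of the $b$ boundary edges, and stop each walk when it returns to the sink. The expected number of these walks that hit $\gamma$ is $\capa_V(\gamma)$. By Lemma~\ref{lem:erased}, the expected number of times they erase a cycle $\gamma\subset V$, in either orientation, is $2w_V(\gamma)$.

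For a walk, count the upcrossings by $f$ of the interval $[0,\frac12]$ and of the interval $[\frac12,1]$. Deleting a closed subwalk increases neither count. Suppose the deleted subwalk is based at $z$ and meets both $\{f\leq0\}$ and $\{f\geq1\}$. If $f(z)\leq\frac12$, then the number of upcrossings of $[\frac12,1]$ is additive when the walk is cut at visits to $z$, and the subwalk contains such an upcrossing. If $f(z)\geq\frac12$, the same is true for $[0,\frac12]$. So the sum of the two counts drops by at least one. Loop-erasure is a succession of deletions of closed subwalks. Hence the number of erased cycles meeting both sets is at most the total number of upcrossings.

Together, the $b$ walks depart from each vertex $x$ of $\Gamma_V$ an expected $\deg(x)$ times. Let $a\in\{0,\frac12\}$, and note that $s\in\{f\leq a\}$. The expected number of upcrossings of $[a,a+\frac12]$ is
\[
\sum_{x:\ f(x)\leq a}\deg(x)\,\PP_x\bigl(X\text{ reaches }\{f\geq a+\tfrac12\}\text{ before returning to }\{f\leq a\}\bigr).
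\]
This is the effective conductance between the two sets, which is at most $4\cE(f)$ by the Dirichlet principle. So twice the $w_V$-weight of the cycles in question is at most $8\cE(f)$. Now let $V\uparrow\Gamma$.
\end{proof}

We record two consequences for $D<\infty$. For each fixed $a\geq1$ and all $r\geq1$,
\begin{equation}\label{eq:ball}
\sum\{w(\gamma):\diam\gamma\geq r,\ \gamma\cap B(x,ar)\neq\emptyset\}\leq C(a)\,r^{D-2}.
\end{equation}
Indeed, cover $B(x,ar)$ by a bounded number of balls of radius $r/8$, and apply the lemma to a Lipschitz cutoff around each; for bounded $r$ use \eqref{eq:total}. If $D\geq3$ and $A\subset B(x,r)$, then the lemma and (G3) give
\begin{equation}\label{eq:set}
\sum\{w(\gamma):\gamma\cap A\neq\emptyset,\ \gamma\not\subset B(x,2r)\}\leq C\capa(A).
\end{equation}

Say that $\gamma$ has \emph{scale} $\rho$ if $\rho$ is the power of $2$ with $\rho\leq\diam\gamma<2\rho$. Put $K=18$. By (G1), $E_\gamma(f)$ is at most $C$ times the energy of $f$ on the edges within distance $K\rho$ of $\gamma$. Summing over $\gamma$ and using \eqref{eq:ball}, we find that for any family $\cC$ of cycles of scale $\rho$,
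\begin{equation}\label{eq:scale}
\sum_{\gamma\in\cC}w(\gamma)E_\gamma(f)\leq C\rho^{D-2}\sum_{e}(\nabla f(e))^2,
\end{equation}
where $e$ runs over the edges within distance $K\rho$ of some cycle of $\cC$.

\begin{lemma}\label{lem:green}
If $D\geq3$, then for all large $R$,
\[
\sum_{\diam\gamma\leq R}w(\gamma)E_\gamma(g_o)\leq C\varphi(R).
\]
\end{lemma}

\begin{proof}
Write $g=g_o$, and let $\omega(x)$ be the probability that the walk from $o$ first hits $\gamma$ at $x$. The function $\sum_x\omega(x)g_x$ agrees with $g$ on $\gamma$. Computing its energy gives
\begin{equation}\label{eq:sweep}
E_\gamma(g)\leq\sum_{x\in\gamma}\omega(x)g(x).
\end{equation}
Since $\omega(x)\leq g(x)/g(o)$, the case $D\geq5$ follows from \eqref{eq:total} and \eqref{eq:bubble}.

Let $D\in\{3,4\}$. For $a>0$ we have $\cE(g\wedge a)\leq\cE(g\wedge a,g)\leq a$. So by (G2), the energy of $g$ on the edges at distance at least $r$ from $o$ is at most $Cr^{2-D}$. Put $t(\gamma)=1+d(o,\gamma)$.

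Suppose $D=3$. Call $\gamma$ \emph{far} if $t(\gamma)\geq2K\diam\gamma$, and \emph{near} otherwise. By \eqref{eq:scale}, the far cycles of scale $\rho$ contribute at most $C\rho\cdot\rho^{-1}$. The near cycles with $r\leq t(\gamma)<2r$ have total weight at most $Cr$ by \eqref{eq:ball} (or \eqref{eq:total} for bounded $r$), and each has $E_\gamma(g)\leq C/r$ by \eqref{eq:sweep}. Only $O(\log R)$ dyadic values of $\rho$ and $r$ occur, so the sum is at most $C\log R$.

Suppose $D=4$. Now call $\gamma$ \emph{far} if $t(\gamma)\geq2K(\diam\gamma)^2$, and \emph{near} otherwise. The far cycles of scale $\rho$ contribute at most $C\rho^2\cdot\rho^{-4}$, which is summable. For dyadic $r$, let $A_r=\{x:r\leq1+d(o,x)<2r\}$. By \eqref{eq:sweep}, the near cycles contribute at most
\[
C\sum_r r^{-2}\;\EE_o\bigl[\text{total weight of the near cycles meeting }X\cap A_r\bigr].
\]
A near cycle meeting $A_r$ has diameter at least $c\sqrt r$. In particular only $r\leq CR^2$ occur. Bounded $r$ contribute $O(1)$ by \eqref{eq:total}. For large $r$, cover $A_r$ by $Cr^2$ balls of radius $c'\sqrt r$, with $c'$ so small that such a cycle cannot stay within the double of any of them. The walk hits each ball with probability at most $C/r$. By \eqref{eq:set} and Lemma~\ref{lem:cap4}, the expectation above is at most $Cr^2\cdot r^{-1}\cdot r/\log r$. The sum of $1/\log r$ over dyadic $r\leq CR^2$ is $O(\log\log R)$.
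\end{proof}

\section{Large cycles}\label{sec:large}

In this section $D\in\{2,3,4\}$. Let $k(r)$ equal $1$, $r$ and $r^2/\log r$ in the three cases. This is the typical capacity of a walk crossing a ball of radius $r$.

\begin{lemma}\label{lem:large}
There is a $\delta>0$ with the following property. For all large integers $r$ and every vertex $z$, there are a family $\cC(z,r)$ of cycles in $B(z,12r)$ of diameter at least $\delta r$, and a probability measure $\nu_{z,r}$ on pairs $x,x'\in B(z,2r)$ with $d(x,x')>\delta r$, such that for all $f\in\cH$,
\[
\sum_{\gamma\in\cC(z,r)}w(\gamma)E_\gamma(f)\geq c\,k(r)^2\int(f(x)-f(x'))^2\,d\nu_{z,r}(x,x').
\]
\end{lemma}

\begin{proof}
By transitivity it suffices to construct $\cC(o,r)$ and $\nu_{o,r}$. Put $U=B(o,12r)$ and $k=k(r)$, and let $z$ now denote any vertex of $B(o,r)$. By (G2) and (G3), if $A\subset B(z,r)$ and $2r\leq d(z,y)\leq4r+1$, then
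\begin{equation}\label{eq:hit}
\PP_y(X\text{ hits }A\text{ before leaving }U)\asymp r^{2-D}\capa_U(A).
\end{equation}
Start $X$ at $z$, and let $\sigma$ be its exit time from $B(z,4r)$. Let $\eta$ be the longest initial segment of the loop-erasure of $X[0,\sigma]$ which lies in $B(z,r)$.

\smallskip\noindent\emph{Step 1: $\EE\capa_U(\eta)\geq ck$.}
We follow \cite{LPS}. Let $Y$ be an independent walk from a vertex $y$ with $d(z,y)=2r$, also stopped on leaving $B(z,4r)$. Let $J$ count the pairs $(i,j)$ with $X_i=Y_j$ and $X[0,i]\subset B(z,r)$. By (G3), $\EE J\geq cr^{4-D}$. By (G2),
\begin{align*}
\EE J^2&\leq C\sum_{x,x'\in B(z,r)}G_U(x,x')^2\bigl(G_U(z,x)+G_U(z,x')\bigr)\bigl(G_U(y,x)+G_U(y,x')\bigr)\\
&\leq C\cdot\frac{r^2}k\cdot r^2\cdot r^{2-D}.
\end{align*}
Given that $(i,j)$ is counted, and given both walks up to these times, the two continuations are independent with the same law. Let $\beta$ be the loop-erasure of $X[0,i]$. With probability at least $\frac12$, the earliest vertex of $\beta$ visited by the continuation of $Y$ comes no later along $\beta$ than the earliest one visited by the continuation of $X$. In that case the former vertex belongs to $\eta$. The number $J'\leq J$ of pairs for which this happens has $\EE J'\geq\frac12\EE J$. Hence
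\[
\PP(Y\text{ hits }\eta)\geq\PP(J'>0)\geq\frac{(\EE J)^2}{4\,\EE J^2}\geq cr^{2-D}k,
\]
and the claim follows from \eqref{eq:hit}.

\smallskip\noindent\emph{Step 2: the capacity is spread out.}
We have $\EE\capa_U(\eta)^2\leq Ck^2$. For $D=2,3$ this holds because $\capa_U(B(o,2r))\leq Ck$, and for $D=4$ it follows from Lemma~\ref{lem:cap4} and (G3). By the Paley--Zygmund inequality,
\[
\PP(\capa_U(\eta)\geq c_1k)\geq c_2
\]
for some constants $c_1,c_2>0$.

Let $M_\delta$ be the maximum of $\capa_U(\eta\cap B)$ over balls $B$ of radius $\delta r$, where $r\geq\delta^{-2}$. Cutoff functions show that $M_\delta\leq C/\log(1/\delta)$ if $D=2$, and $M_\delta\leq C\delta k$ if $D=3$. If $D=4$, take a maximal $\delta r$-separated set of points $x_i$ in $B(z,r)$. Each set $\eta\cap B$ lies in some $B(x_i,3\delta r)$, and by (G2) the probabilities that $X$ hits these balls sum to at most $C\delta^{-2}$. Lemma~\ref{lem:cap4} gives $\EE M_\delta^2\leq C\delta^2k^2$. So in all cases, for any $c_3>0$ we can fix $\delta$ such that the event
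\[
\mathcal A=\{\capa_U(\eta)\geq c_1k,\ M_\delta\leq c_3k\}
\]
has probability at least $c_2/2$ for all large $r$.

\smallskip\noindent\emph{Step 3: erasing a large cycle.}
On $\mathcal A$, continue $X$ after time $\sigma$ until it leaves $U$. By \eqref{eq:hit}, it hits $\eta$ with conditional probability $p\geq cr^{2-D}k$. Choose a median $\eta_j$ of the position along $\eta$ of the first hit, and let $A$ be the part of $\eta$ from $\eta_j$ onward. The walk hits $A$ with probability at least $p/2$. So by \eqref{eq:hit}, $\capa_U(A)\geq c_4k$, where $c_4$ does not depend on $c_3$. Take $c_3=c_4/2$.

Also with probability at least $p/2$, the first hit is at or before $\eta_j$. Until that moment $\eta$ remains an initial segment of the loop-erasure, so the cycle then erased contains $A$.

Let $\cC(o,r)$ consist of the cycles in $U$ containing a set $A\subset B(o,2r)$ such that $\capa_U(A)\geq c_4k$, and $\capa_U(A\cap B)\leq\frac12\capa_U(A)$ for all balls $B$ of radius $\delta r$. These cycles have diameter at least $\delta r$. We have shown that the walk from each $z\in B(o,r)$ erases one of them with probability at least $cr^{2-D}k$. Sum this over $z$ and apply Lemma~\ref{lem:erased}. Since
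\[
\sum_{z \in U}\PP_z(X\text{ hits }\gamma\text{ before leaving }U)=\sum_{x,z}G_U(z,x)\mu^U_\gamma(x)\leq Cr^2\capa_U(\gamma),
\]
we obtain
\begin{equation}\label{eq:many}
\sum_{\gamma\in\cC(o,r)}w(\gamma)\geq\sum_{\gamma\in\cC(o,r)}w_U(\gamma)\geq ck.
\end{equation}

\smallskip\noindent\emph{Step 4: energy.}
Let $\gamma\in\cC(o,r)$, and fix a set $A$ as above. Let $\bar\mu=\mu_A^U/\capa_U(A)$. Since $\mu_A^U(B)\leq\capa_U(A\cap B)$, two independent samples from $\bar\mu$ are more than $\delta r$ apart with probability at least $\frac12$.

Apply (G1) to $P_\gamma f$ and the ball $B(o,2r)$. This gives a function $f'$ supported in $U$, with $f'-f$ constant on $A$ and $\cE(f')\leq CE_\gamma(f)$. The least energy of a function supported in $U$ with prescribed values on $A$ is the quadratic form with matrix $G_U[A]^{-1}$. This symmetric matrix has nonpositive off-diagonal entries and row sums $\mu_A^U$. Therefore
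\[
\cE(f')\geq\sum_x\mu_A^U(x)f'(x)^2\geq\frac{c_4k}2\sum_{x,x'}\bar\mu(x)\bar\mu(x')(f(x)-f(x'))^2.
\]
Condition $\bar\mu\otimes\bar\mu$ on $d(x,x')>\delta r$, and let $\nu_{o,r}$ be the mixture of these measures with weights proportional to $w(\gamma)$. The lemma now follows from \eqref{eq:many}.
\end{proof}

\begin{lemma}\label{lem:dipole}
Let $R$ and $r$ be large, with $r\leq\sqrt R$. Let $x,x'\in B(o,3R/4)$ satisfy $\delta r<d(x,x')\leq4r$. For every constant $a$,
\[
\sum_{y\in B(o,R)}(v_{xx'}(y)-a)^2\geq c\,\psi,\qquad
\psi=\begin{cases}r^2\log R& (D=2),\\ r&(D=3),\\ \log r&(D=4).\end{cases}
\]
\end{lemma}

\begin{proof}
Write $v=v_{xx'}$. If $D\geq3$, then $v=g_x-g_{x'}$. By (G2), there is a $c'>0$ such that $v\geq g_x/2$ on $B(x,c'r)$ and $v\leq-g_{x'}/2$ on $B(x',c'r)$. Sum over the first ball if $a\leq0$, and over the second if $a>0$.

Let $D=2$. We first construct a harmonic map $\pi:\Gamma\to\R^2$ with
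\[
c\,d(y,y')-C\leq|\pi(y)-\pi(y')|\leq C\,d(y,y').
\]
By Trofimov's theorem \cite{Trofimov}, $\Gamma$ has an invariant partition into finite blocks, on which $\Aut\Gamma$ acts through a finitely generated virtually nilpotent group with finite stabilizers. Since $D=2$, some finite index subgroup $\Lambda$ of $\Aut\Gamma$ acts on the blocks through a free action of $\Z^2$. Let $\theta:\Lambda\to\Z^2$ be the quotient map. Choose representatives $y_i$ of the finitely many $\Lambda$-orbits of vertices, and put $\pi_0(\phi y_i)=\theta(\phi)$ for $\phi\in\Lambda$. This map satisfies the two inequalities, and $\Delta\pi_0$ is $\Lambda$-invariant. The average of $\Delta\pi_0$ over $V$ tends to $0$ as $\eps(V)\to0$, while the frequencies of the orbits in $V$ tend to the stationary distribution of the random walk on orbits. So $\Delta\pi_0$ has stationary mean zero, and equals $\Delta\pi_1$ for some $\Lambda$-invariant, hence bounded, $\pi_1$. Take $\pi=\pi_0-\pi_1$.

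A suitable component of $\pi-\pi(x)$ is a Lipschitz harmonic function $u$ with $u(x)=0$ and $|u(x')|\geq cr$. For $4r\leq t\leq R/16$, let $\chi$ be a $1/t$-Lipschitz cutoff equal to $1$ on $B(x,2t)$ and $0$ outside $B(x,3t)$. Then $\cE(v,\chi u)=-u(x')$ and $\cE(\chi(v-a),u)=0$. Subtracting, and writing bars for averages over the endpoints of an edge,
\[
-u(x')=\sum_e\nabla\chi\,\bigl(\bar u\,\nabla v-(\bar v-a)\nabla u\bigr).
\]
There are at most $Ct^2$ edges with $\nabla\chi\neq0$, and $|\bar u|\leq Ct$ on them. By Cauchy--Schwarz, and the Caccioppoli inequality for the function $v-a$, which is harmonic outside $B(x,t)$,
\[
cr^2\leq\sum_{e:\ \nabla\chi(e)\neq0}\bigl(t^2(\nabla v)^2+(\bar v-a)^2\bigr)\leq C\sum_{t<d(x,y)\leq4t}(v(y)-a)^2.
\]
Now sum over the powers $t$ of $4$ in the allowed range. There are at least $c\log R$ of them.
\end{proof}

\begin{lemma}\label{lem:pair}
For large $R$, every ball $B$ of radius $R$ contains distinct vertices $y,y'$ such that
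\[
\sum_{\gamma\subset B}w(\gamma)\frac{E_\gamma(v_{yy'})}{\cE(v_{yy'})}\geq c\,\varphi(R).
\]
\end{lemma}

\begin{proof}
We may take $B=B(o,R)$. Let $r$ run over the powers of $2$ between a large constant and $\sqrt R$, and let $z$ run over $B(o,R/2)$. A given cycle belongs to $\cC(z,r)$ for a bounded number of $r$, and for each of these, for at most $Cr^D$ centers $z$. By Lemma~\ref{lem:large},
\[
\sum_{\gamma\subset B}w(\gamma)E_\gamma(f)\geq c\sum_rr^{-D}k(r)^2\sum_z\int(f(x)-f(x'))^2\,d\nu_{z,r}.
\]
Take $f=v_{yy'}$, with $y,y'$ independent and uniform in $B$. By symmetry of the inner product, $f(x)-f(x')=v_{xx'}(y)-v_{xx'}(y')$. By Lemma~\ref{lem:dipole}, the mean square of this difference is at least $cR^{-D}\psi$. There are at least $cR^D$ centers $z$, so the mean of the left side is at least $c\sum_rr^{-D}k(r)^2\psi$.

For $D=2,3,4$ the summand is $\log R$, $1$ and $1/\log r$ respectively. The sum therefore has order $\log^2R$, $\log R$ and $\log\log R$. Finally, by (G2), $\cE(v_{yy'})\leq C\log R$ if $D=2$, and $\cE(v_{yy'})\leq C$ otherwise.
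\end{proof}

\section{Proof of Theorem~\texorpdfstring{\ref{thm:main}}{1}}

The inequality $\tau(V)\leq\tau+\eps(V)/2$ follows from Lemma~\ref{lem:loss} and $L(V)\geq0$.

For the upper bound, suppose $b\leq\eps n$, and put $R=1/\eps$. A cycle of diameter greater than $R$ has more than $R$ edges. So by \eqref{eq:total}, the cycles in $V$ of diameter greater than $R$ have total weight at most $qn/R=q\eps n$. By Lemma~\ref{lem:proj},
\[
L(V)\leq q\eps n+\sum_{\diam\gamma\leq R}w(\gamma)\tr(P_\gamma P_S),
\]
where $\#S\leq b$.

If $D\leq2$, write $\tr(P_\gamma P_S)=\sum_iE_\gamma(f_i)$, where the $f_i$ form an orthonormal basis of the range of $P_S$. There are fewer than $b$ of them. By \eqref{eq:scale}, each contributes at most $C\sum_{\rho\leq R}\rho^{D-2}\leq C\varphi(R)$, the sum being over dyadic $\rho$.

If $D\geq3$, then for every $f\in\cH$,
\[
E_S(f)\leq\cE(f1_S)\leq2q\sum_{y\in S}f(y)^2=2q\sum_{y\in S}\cE(f,g_y)^2.
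\]
Summing over an orthonormal basis of the range of $P_\gamma$ gives
\[
\tr(P_\gamma P_S)\leq2q\sum_{y\in S}E_\gamma(g_y).
\]
By transitivity and Lemma~\ref{lem:green}, each $y$ contributes at most $C\varphi(R)$.

In both cases $L(V)\leq C\eps n\varphi(1/\eps)$. Lemma~\ref{lem:loss} now gives the upper bound for $\tau(V)$. Since $\tau>0$, the upper bounds for $\zeta(V)$ and $\lambda(V)$ follow from \eqref{eq:three}.

For the lower bound, suppose first that $D\in\{2,3,4\}$, and let $R$ be large. By amenability there is a finite set $W$ with $\eps(W)\leq R^{-2D}$ in which at least half the vertices are at distance more than $R$ from the complement. A maximal family of disjoint balls of radius $R$ in $W$ has $N\asymp R^{-D}\#W$ members. From each ball remove the two vertices given by Lemma~\ref{lem:pair}, and call the remaining set $V$. Then $n\asymp NR^D$ and $b\leq CN$.

The cycles through a removed pair have total weight at most $q$. Applying Lemma~\ref{lem:proj} to the other cycles of each ball gives $L(V)\geq N(c\varphi(R)-q)$. Since $\varphi(R)\to\infty$, Lemma~\ref{lem:loss} yields
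\[
\tau-\tau(V)\geq cR^{-D}\varphi(R),\qquad \eps(V)\leq CR^{-D}.
\]
Take $R$ to be a large constant times $\eps^{-1/D}$. This proves the lower bound for $\tau(V)$. The terms $\eps(V)$ in \eqref{eq:three} are of smaller order, so the bounds for $\zeta(V)$ and $\lambda(V)$ follow as well.

Suppose finally that $D=1$ or $D\geq5$. Take $W$ with $\eps(W)\leq\eps^2$. By the upper bound, its three statistics are within $C\eps^2$ of their limits. Form $V$ by adding $N=\lfloor\eps\,\#W/(2q)\rfloor$ vertices which are adjacent neither to $W$ nor to each other. Then $\eps(V)\leq\eps$ and $N/n\asymp\eps$.

The quantities $n\tau(V)$, $n\zeta(V)$ and $n\tau(V)\lambda(V)$ are additive over the components of $V$. For a single vertex, the three statistics equal $\frac{q-1}2$, $\frac{q-1}2$ and $2$. These differ from the limits, because $\tau\leq\frac{q-2}6$, $\zeta>\frac q2$ and $\lambda\geq3$. So each statistic of $V$ differs from its limit by at least $c\eps$. This completes the proof of Theorem~\ref{thm:main}.

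\section{Proof of Theorem~\texorpdfstring{\ref{thm:origin}}{3}}

Let $N_o$ be the number of neighbors of $o$ whose path to $s$ in $T_V$ passes through $o$. Under the burning bijection, the height at $o$ given $N_o$ is uniform on $\{N_o,\dots,q-1\}$ \cite[\S2]{LP}. Hence $\zeta_o(V)=(q-1+\EE N_o)/2$.

Of the neighbors counted by $N_o$, exactly $\deg_{T_V}(o)-1$ are adjacent to $o$ in the tree. Each of the others closes a cycle through $o$, as in Lemma~\ref{lem:xi}. Let $h^V_\gamma(x)$ be the probability, given $\gamma-e\subset T_V$, that the path from $\gamma$ to $s$ leaves $\gamma$ at $x$. Then
\begin{equation}\label{eq:origin}
\zeta_o(V)=\frac{q-2+\EE\deg_{T_V}(o)}2+\sum_{o\in\gamma\subset V}w_V(\gamma)h_\gamma^V(o).
\end{equation}
The first term tends to $q/2$. The summands are dominated by $w(\gamma)$, which is summable by \eqref{eq:total}. So it remains to find the limit of $h^V_\gamma$.

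Suppose $\Gamma$ has one end. Given $\gamma-e\subset F$, deleting the edges of $\gamma-e$ leaves one subtree at each vertex of $\gamma$, and exactly one of these is infinite. For a finite set $W$, the event that all the subtrees except the one at $x$ lie in $W$ depends on finitely many edges. For large $V$, this event forces the path to $s$ to leave $\gamma$ at $x$. Letting $W$ increase gives $\liminf h^V_\gamma(x)\geq h_\gamma(x)$. Both sides are probability distributions on $\gamma$, so $h_\gamma^V\to h_\gamma$. By Lemma~\ref{lem:xi}, $\zeta_o(V)\to q/2+\tau=\zeta$.

For the counterexample, take the vertex set $\Z\times\{0,1\}$, and call $\{i\}\times\{0,1\}$ \emph{column} $i$. Join both vertices of column $2i$ to both vertices of column $2i+1$. Join $(2i-1,a)$ to $(2i,a)$ for $a=0,1$. This graph is $3$-regular and amenable. It is transitive, by translation through two columns, exchange of the rows, and the reflection $i\mapsto1-i$. Let $o=(0,0)$ and $V=[-j,k]\times\{0,1\}$.

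A vertex in an even column has only one neighbor to its left, so the rightmost column of any cycle $\gamma$ is odd. Exchanging the two rows in columns $2i-1$ and $2i$ alone is an automorphism. So a walk coming from far to the right enters the rightmost column of $\gamma$ at a uniform vertex. Let $h^+_\gamma$ be its hitting distribution on $\gamma$. Then $h^+_\gamma$ gives mass at least $\frac12$ to the odd columns. For the $4$-cycle on columns $0$ and $1$, this mass is $1$.

The function $m(x)=\sum_{\gamma\ni x}w(\gamma)h^+_\gamma(x)$ depends only on the parity of the column of $x$. Summing over one period gives
\[
2(m_{\rm odd}-m_{\rm even})=\sum_\gamma w(\gamma)\bigl(h^+_\gamma(\text{odd columns})-h^+_\gamma(\text{even columns})\bigr)>0,
\]
where the sum is over the cycles whose rightmost column is $1$.

By Kirchhoff's formula, $h^V_\gamma=\mu^V_\gamma/\capa_V(\gamma)$. By reversibility, $\mu_\gamma^V$ is the sum of the hitting measures of $\gamma$ for walks entering $V$ along the boundary edges. The left boundary contributes mass of order $1/j$, and the right boundary mass of order $1/k$. So if $j,k\to\infty$ with $k/j\to0$, then $h_\gamma^V\to h^+_\gamma$, and \eqref{eq:origin} gives $\zeta_o(V)\to\frac32+m_{\rm even}$. The reflection exchanges the two parities, so if instead $j/k\to0$, then $\zeta_o(V)\to\frac32+m_{\rm odd}$.

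Now grow $V$ one vertex at a time, completing each column before starting the next, and alternating between longer and longer stretches to the left and to the right. This is a standard exhaustion along which both values are limit points. The proof of Theorem~\ref{thm:origin} is complete.

\section{Concluding remarks}

The logarithms in Theorem~\ref{thm:main} come from boundary points scattered through the bulk. For cubes, the same estimates show that the error is a surface term.

\begin{proposition}\label{prop:cube}
For each $d\geq2$ there is a constant $\beta_d$ such that, in $\Z^d$,
\[
\tau(\{1,\dots,\ell\}^d)=\tau+\frac{\beta_d}\ell+o(1/\ell).
\]
\end{proposition}

\begin{proof}
Let $V$ be the cube. Put $a_V(x)=\sum_{\gamma\ni x}(w(\gamma)-w_V(\gamma))/|\gamma|$, where $w_V(\gamma)=0$ for cycles of $\Z^d$ not contained in $V$. By Lemma~\ref{lem:xi},
\begin{equation}\label{eq:cube}
n(\tau(V)-\tau)=\frac12\sum_{e\ni s}\PP(e\notin T_V)-\sum_{x\in V}a_V(x).
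\end{equation}
Let $t$ be the distance from $x$ to $V^c$. We claim that $a_V(x)\leq Ct^{-2}\log(2t)$.

The sum of $w(\gamma)/|\gamma|$ over the cycles of scale $\rho$ through $x$ does not depend on $x$. Averaging it over a ball of radius $\rho$ and using \eqref{eq:ball}, we see that it is at most $C\rho^{-2}$. So the scales $\rho>t/(8K)$ contribute at most $Ct^{-2}$.

For smaller $\rho$, apply Lemma~\ref{lem:proj}, and use (G1) on an orthonormal basis of the range of $I-Q_V$. This gives
\[
1-\frac{w_V(\gamma)}{w(\gamma)}\leq C\sum_e\cE\bigl((I-Q_V)v_e\bigr),
\]
where $e$ runs over the $O(\rho^d)$ edges within distance $K\rho$ of $\gamma$. At distance $r$ from $e$, the dipole $v_e$ is $O(r^{1-d})$ and its gradient is $O(r^{-d})$ \cite[Chapter 1]{Lawler}. Approximating $v_e$ by its product with a cutoff supported in $V$ shows that each term is at most $Ct^{-d}$. Summing $\rho^{-2}\cdot\rho^dt^{-d}$ over dyadic $\rho\leq t$ proves the claim.

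Suppose $x$ stays at distance $t$ from one side of the cube while the other sides recede. By monotonicity in $V$, the quantity $a_V(x)$ converges to a half-space value $a(t)$. In the same way $\PP(e\notin T_V)$ converges to a constant $p$ for a boundary edge $e$. For fixed $M$, only $O(\ell^{d-2})$ vertices are within distance $M$ of two sides. By the claim, the vertices farther than $M$ from all sides contribute $O(\ell^{d-1}M^{-1}\log M)$ to \eqref{eq:cube}. Letting $\ell\to\infty$ and then $M\to\infty$ gives the result, with $\beta_d=2d\bigl(p/2-\sum_{t\geq1}a(t)\bigr)$.
\end{proof}

Theorem~\ref{thm:main} determines the worst error up to a constant factor. We do not know whether the ratio of this error to $\eps\varphi(1/\eps)$ converges as $\eps\to0$, even on $\Z^2$. Our constants also depend on $\Gamma$, apart from the one-sided bound $\tau(V)\leq\tau+\eps(V)/2$. It would be interesting to find the best two-sided bound that holds uniformly over all transitive amenable graphs of a given degree.

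\end{document}
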